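\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,mathrsfs,mathtools,tikz-cd,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MCdg}{MC_{dg}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rlp}{rlp}
\newcommand{\kk}{\mathbf k}
\newcommand{\MCmod}{\mathscr{MC}}
\newcommand{\Alg}{\mathbf{cuAlg}_\varnothing}
\newcommand{\Cog}{\mathbf{cuCog}_*}
\newcommand{\dgcat}{\mathbf{dgCat}}
\newcommand{\II}{\mathbb I}
\newcommand{\Mat}{\mathsf M}
\newcommand{\Tri}{\mathsf T}
\newcommand{\W}{\mathcal W}
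\newcommand{\inj}{\mathrm{inj}}

\begin{document}

\title{A short proof of global Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Booth and Lazarev that curved coalgebras and curved
algebras carry model structures, the first monoidal and the second enriched over the first,
which are Quillen equivalent under the extended bar-cobar adjunction. The counit is treated by
one commutative diagram of bimodules, and injections of coalgebras by one filtration. Derived
categories of the second kind, Morita theory and the classification of curved semisimple
algebras are not used. The proof works over every field, perfect or not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In its homotopical form, Koszul duality says that the bar and cobar constructions identify a
homotopy theory of algebras with a homotopy theory of coalgebras. Quillen \cite{Qui} proved
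this for Lie algebras subject to connectivity conditions, and Hinich \cite{Hin} dispensed with
those conditions by refining the weak equivalences of coalgebras. The associative theory is due
to Lef\`evre-Hasegawa \cite{Lef} and Positselski \cite{Pos}. In all of these equivalences the
coalgebras are conilpotent.

To go beyond conilpotence one needs the extended bar construction $\check B$ of Anel and Joyal
\cite{AJ}, which is built on the cofree coalgebra in place of the tensor coalgebra. Guan and
Lazarev \cite{GL} used it to compare modules with comodules, and Booth and Lazarev \cite{BL}
then compared the algebras and coalgebras themselves. Their theorem, \emph{global Koszul
duality}, is the subject of this paper. Write $\Cog$ for the category of curved coalgebras with
a final object adjoined, and $\Alg$ for that of curved algebras with an initial object adjoined.

\begin{theorem}\label{main}
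The following hold over any field.
\begin{enumerate}
\item There is a left proper combinatorial model structure on $\Cog$ with the Maurer--Cartan
(MC) equivalences as weak equivalences and the injections as cofibrations. Every object is
cofibrant, and the tensor product makes $\Cog$ a monoidal model category.
\item There is a right proper combinatorial model structure on $\Alg$ with the MC equivalences
as weak equivalences and the strong fibrations as fibrations. Every object is fibrant, and
$\Alg$ is a $\Cog$-enriched model category.
\item The adjunction $\Omega:\Cog\rightleftarrows\Alg:\check B$ is a Quillen equivalence.
\end{enumerate}
\end{theorem}

In \cite{BL} the field is perfect. The only proof known to us is the one given there; the Lie
analogue of Mallon and Wang \cite{MW} relies on splitting a cocommutative coalgebra into
conilpotent pieces, which is impossible here. Two facts carry the theorem: the counit
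$\Omega\check BA\to A$ is an MC equivalence, and an injection of coalgebras induces fibrations
of MC dg categories. The original argument has the following main steps.
\begin{enumerate}
\item Homotopy equivalences of MC elements are lifted along square zero extensions, by
reduction to a universal example \cite[\S6]{BL}.
\item Finite dimensional curved semisimple algebras are classified, which leads to a cell
decomposition of injections and to the second fact \cite[\S\S7, 10]{BL}.
\item An equivalence of derived categories of the second kind is shown to survive convolution
with any coalgebra. This uses Morita theory, induction over the cells and homotopy limits of dg
categories, and it gives the first fact \cite[\S\S4, 8, 9]{BL}.
\item Acyclic cofibrations of algebras are controlled by a transfinite gluing of homotopies
\cite[\S11]{BL}.
\end{enumerate}

We prove the two facts directly, and independently of each other. For the first, observe that
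each hom-complex of an MC dg category is the value of an exact functor on \emph{bimodules}. The
counit fits into a commutative diagram with four other maps of bimodules. Every such functor
sends these four to quasi-isomorphisms, for the sole reason that $\Omega\check BA$ is free and
$\check BA$ is cofree. This deals with all test coalgebras at once and replaces step (3).

For the second, we show that any injection is the inclusion of a direct summand followed by a
conilpotent extension. The summand is found by Zorn's lemma and never has to be identified,
which removes step (2) and with it the hypothesis on the field. Step (1) becomes a short
calculation. The same factorisation gives the pullback-power axiom, and once that axiom is
available Quillen's path object argument replaces step (4).

Throughout, the adjoined objects $*$ and $\varnothing$ are allowed as test objects in the
definition of an MC equivalence, and maps to $*$ count as injections. This affects only a few
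degenerate morphisms. In Section \ref{adjoined} we show that the statement of the theorem forces
this convention, and we also prove the variant in which $*$ is left out.

\subsection{Organisation of the paper}
Section \ref{s:bar} fixes the definitions and establishes the formal properties of the two
categories. Section \ref{s:homotopy} constructs an interval. Section \ref{s:equiv} proves that
the counit is an MC equivalence and deduces the properties of MC equivalences that we need.
Section \ref{s:lift} contains the lifting lemma and the factorisation of injections, which
Section \ref{s:fib} combines into the pullback-power axiom. The model structures are assembled
in Section \ref{s:model}. The sections depend on one another as follows.
\[
\begin{tikzcd}[row sep=tiny]
\ref{s:bar}\ar[r]\ar[drr]&\ref{s:homotopy}\ar[r]&\ref{s:equiv}\ar[r]&\ref{s:fib}\ar[r]&\ref{s:model}\\
&&\ref{s:lift}\ar[ur]&&
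\end{tikzcd}
\]

\subsection{Attributions}
No result of \cite{BL} is assumed. We do take from it the definitions, the Yoneda argument in
Proposition \ref{equivs}, the cylinder arguments, and the plan of treating algebras first and
then applying Smith's theorem to coalgebras. Our description of limits follows that of
equalisers in \cite{HL,BL}. Two-term resolutions are the standard tool for module-comodule
duality \cite{Pos,GL}, and a Koszul duality for bimodules is developed in \cite{GHLR}. Our
interval is a matrix form of the algebra $I^3$ of \cite{BL}, which goes back to
\cite[\S3.7]{Dri} and \cite{CHL}. Lemma \ref{lift} is an obstruction argument in the tradition of
\cite{GM,Low}, and its square zero case is \cite[Theorem 6.1]{BL}. Lemma \ref{filtration} uses
the wedge filtration \cite{Swe} and Orlov's internal ideal \cite{Orl}; the latter also
underlies \cite[\S7]{BL}.

\subsection{Notation}
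The ground field $\kk$ is arbitrary. Gradings are cohomological, and the Koszul sign rule
applies. Algebras are unital and coalgebras counital, and either may be zero. We write $\Delta$
and $\epsilon$ for comultiplications and counits, and $m$ for multiplications and module
actions. The class of morphisms with the right lifting property against a class $\mathcal K$ is
$\rlp(\mathcal K)$.

\section{The bar-cobar adjunction}\label{s:bar}

This section collects the definitions and the formal category theory.

\subsection{Curved (co)algebras}
A \emph{curved algebra} is a graded algebra $A$ with a derivation $d$ of degree one and an
element $h\in A^2$ such that $d^2=[h,-]$ and $dh=0$. For $z\in A^1$ put $h^z=h+dz+z^2$. The
\emph{twist} $A^z$ is the curved algebra $(A,d+[z,-],h^z)$. A map of graded algebras is
\emph{strict} if it preserves $d$ and $h$. A \emph{morphism} $A\to A'$ is a pair $(f,b)$ with
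$b\in A'^1$ and $f:A\to A'^b$ strict, and $(g,c)(f,b)=(gf,g(b)+c)$. In particular
$(\id,z):A^z\to A$ is an isomorphism.

A \emph{curved bimodule} over $A$ is a graded bimodule $M$ with an operator $d$ of degree one
that satisfies the Leibniz rule on both sides and $d^2=[h,-]$. For $x,y\in A^1$ and $n\in M$ set
$d_{y,x}n=dn+yn-(-1)^{|n|}nx$. Expanding gives
\begin{equation}\label{bianchi}
d_{y,x}^2n=h^yn-nh^x,\qquad d_{y,y}h^y=0.
\end{equation}

A \emph{curved coalgebra} is a graded coalgebra $C$ with a coderivation $d$ and a functional $h$
that make $C^*$ a curved algebra. A morphism is a pair $(f,b)$, consisting of a map $f:C\to C'$
of graded coalgebras and $b\in(C^*)^1$, such that $(f^*,b)$ is a morphism of curved algebras.
Twists and strict maps are likewise defined through the dual. A curved subcoalgebra is a
$d$-stable graded subcoalgebra. If $X$ is any graded subcoalgebra then $X+dX$ is a curved one.
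Hence, by the fundamental theorem of coalgebras, $C$ is the directed union of its finite
dimensional curved subcoalgebras.

Convolution makes $\Hom(C,A)$ a curved algebra, and $C\otimes D$ is a curved coalgebra; in both
cases the curvatures add. We extend these functors to $\Cog$ and $\Alg$, whose adjoined objects
are denoted $*$ and $\varnothing$. If either argument is $0$, the value is $0$. Failing that, if
either argument is an adjoined object, then $\Hom(C,A)=\varnothing$ and $C\otimes D=*$. We have
$\Hom(\kk,A)=A$ and coherent natural isomorphisms
\begin{equation}\label{exp}
\Hom(C,\Hom(D,A))\cong\Hom(C\otimes D,A)\cong\Hom(D,\Hom(C,A)).
\end{equation}
The words `curved algebra' and `curved coalgebra' never refer to the adjoined objects.

\subsection{Maurer--Cartan dg categories}
An \emph{MC element} of a curved algebra $E$ is an $x\in E^1$ with $h^x=0$, or equivalently a
morphism $\kk\to E$. If $x,y\in\MC(E)$ and $M$ is a curved bimodule, then ${}^yM^x=(M,d_{y,x})$
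is a complex. The dg category $\MCdg(E)$ has objects $\MC(E)$, hom-complexes
$\hom(x,y)={}^yE^x$, and composition given by the product. A morphism $(f,b)$ acts on objects by
$x\mapsto f(x)+b$ and on hom-complexes by $f$. We let $\MCdg(\varnothing)$ be empty. We write
$\MC(C,A)$ and $\MCdg(C,A)$ when $E=\Hom(C,A)$, and $\MCmod(C,A)$ for the set of isomorphism
classes in $H^0\MCdg(C,A)$.

A dg functor $F$ is a \emph{fibration} if it is surjective on hom-complexes and every
isomorphism $Fx\to y$ in $H^0$ lifts to an isomorphism with source $x$. By \cite{Tab}, these and
the quasi-equivalences are the fibrations and weak equivalences of a model structure on
$\dgcat$. We need only the following consequences. Fibrations and acyclic fibrations are stable
under composition, products and base change. Acyclic fibrations are surjective on objects.
Quasi-equivalences have the two-out-of-six property.

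\subsection{The bar and cobar constructions}
We use the constructions of \cite[\S6.1]{Pos} and \cite[\S4]{GL} in the following form. Let $C$
be a nonzero curved coalgebra and $A$ a nonzero curved algebra. The functors $\MC(C,-)$ and
$\MC(-,A)$ are represented by a curved algebra $\Omega C$ and a curved coalgebra $\check BA$. The
universal element $\tau\in\MC(C,\Omega C)$ exhibits the graded algebra $\Omega C$ as free on
$(\ker\epsilon)[-1]$. The universal element $\sigma\in\MC(\check BA,A)$ exhibits the graded
coalgebra $\check BA$ as cofree, among all graded coalgebras, on $(A/\kk)[1]$. Setting
$\Omega0=\varnothing$, $\Omega{*}=0$, $\check B0=*$ and $\check B\varnothing=0$, we have for all
objects
\[
\Alg(\Omega C,A)\cong\MC(C,A)\cong\Cog(C,\check BA).
\]

Freeness of $R=\Omega C$ gives the usual exact sequence of graded bimodules
\begin{equation}\label{free}
0\to R\otimes\ker\epsilon\otimes R
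\xrightarrow{(1\otimes m-m\otimes1)(1\otimes\tau\otimes1)}R\otimes R\xrightarrow{m}R\to0,
\end{equation}
which splits over $R$ on either side. Cofreeness of $B=\check BA$ gives the exact sequence of
graded bicomodules
\begin{equation}\label{cofree}
0\to B\xrightarrow{\Delta}B\otimes B
\xrightarrow{(1\otimes\sigma\otimes1)(\Delta\otimes1-1\otimes\Delta)}
B\otimes(A/\kk)\otimes B\to0.
\end{equation}
This is the dual of \cite[Proposition 2.4]{GL}. It expresses the fact that coderivations from a
bicomodule to $B$ correspond to linear maps to the cogenerators. Twisting $A$ by $b$ changes
$\sigma$ by $b\epsilon$, and so leaves \eqref{cofree} unchanged.

\subsection{Limits and colimits}
Let a morphism $(f,b)$ act on elements of degree one by $z\mapsto f(z)+b$. Call a diagram $(A_j)$
of curved algebras \emph{strictifiable} if there is a compatible family $z_j\in A_j^1$, and a
diagram of curved coalgebras strictifiable if its dual is. Twisting by the $z_j$ turns such a
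diagram into an isomorphic diagram of strict maps.

A cone $(f_j,b_j)$ whose vertex is a curved algebra provides the compatible family $(b_j)$. So a
diagram that is not strictifiable, or that contains $\varnothing$, has limit $\varnothing$. A
cone over a strict diagram is a pair of compatible families $(f_j)$ and $(b_j)$, so the limit of
a strict diagram is computed on underlying graded algebras. The same reasoning applies to
colimits in $\Cog$, with $*$ in place of $\varnothing$. Thus $\Alg$ is complete and $\Cog$ is
cocomplete.

\begin{lem}\label{formal}\hfill
\begin{enumerate}
\item The categories $\Alg$ and $\Cog$ are locally presentable.
\item The functors $\MCdg:\Alg\to\dgcat$ and $\Hom(C,-)$ preserve limits, $\Hom(-,A)$ sends
colimits to limits, and $C\otimes-$ preserves colimits.
\item The monoidal category $\Cog$ is closed, and $\Alg$ is enriched, tensored and cotensored
over it, with cotensor $\Hom(C,A)$.
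\end{enumerate}
\end{lem}
\begin{proof}
(1) The part of a directed diagram of curved algebras lying above an index $j$ is strictified by
the images of $0\in A_j^1$. Its colimit is then computed on underlying graded algebras. A morphism
out of a curved algebra of countable dimension consists of countably many elements satisfying
countably many equations. So these algebras are $\aleph_1$-presentable, as is $\varnothing$, and
every curved algebra is an $\aleph_1$-directed union of them. Hence $\Alg$ is accessible. Being
complete, it is locally presentable \cite[2.47]{AR}.

Given a directed diagram of curved coalgebras $C_j$, let its morphisms act on the spaces
$\kk\oplus C_j^{-1}$ by $(a,c)\mapsto(a+b(c),f(c))$. The element $(1,0)$ is nonzero in the
colimit. A functional taking the value $1$ on it restricts to a compatible family
$z_j\in(C_j^*)^1$. So the diagram is strictifiable, and its colimit is computed on underlying
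spaces. It follows that $*$ and the finite dimensional curved coalgebras are finitely
presentable, and every object is a directed colimit of these.

(2) The cases in which an adjoined object occurs, or the fixed argument is $0$, are read off from
the conventions. For strict diagrams the claims hold because they hold for graded objects. A
diagram that is not strictifiable has no compatible family of MC elements, which settles the
claim for $\MCdg$. Its image under each of the other functors is again not strictifiable. Indeed,
a compatible family for the image gives one for the diagram, on evaluating at an element
$c\in C^0$ with $\epsilon(c)=1$, or on applying a functional on $A$ that sends $1$ to $1$.

(3) A cocontinuous functor out of a locally presentable category has a right adjoint. This applies
to $C\otimes-$ and to $\Hom(-,A):\Cog\to\Alg^{\mathrm{op}}$. The functor $\Hom(C,-)$ preserves
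limits, and it preserves $\kappa$-directed colimits for large $\kappa$, so it has a left adjoint
\cite[1.66]{AR}. We obtain an adjunction of two variables, and \eqref{exp} supplies the
composition and units of the enrichment.
\end{proof}

An \emph{injection} in $\Cog$ is a morphism $(f,b)$ with $f$ injective, or any morphism with
target $*$. Let $\inj$ consist of $0\to*$ and a set of representatives for the injections between
finite dimensional curved coalgebras.

\begin{lem}\label{injections}
The injections form the closure of $\inj$ under pushouts, transfinite composition and retracts.
\end{lem}
\begin{proof}
A span of curved coalgebras with one injective leg is strictifiable, since functionals extend
along that leg. So its pushout is computed on underlying spaces, as are directed colimits. It
follows that injections are closed under the three operations.

Conversely, $C\to*$ is a pushout of $0\to*$. After twisting its source, any other injection is
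the inclusion of a curved subcoalgebra $C\subseteq C'$. If $X\subseteq C'$ is a finite dimensional
curved subcoalgebra, then $C\to C+X$ is a pushout of $C\cap X\to X$. Iterating transfinitely
exhausts $C'$.
\end{proof}

\section{Homotopy of MC elements}\label{s:homotopy}

A closed morphism in a dg category is invertible in $H^0$ exactly when its cone is contractible.
In this section we package a cone and a contraction into a single MC element.

Let $\Mat$ be the graded matrix algebra with basis $e_{ij}$ for $i,j\in\{0,1\}$, where
$|e_{ij}|=i-j$. Let $\Tri$ be the subalgebra spanned by $e_{00}$, $e_{11}$ and $e_{10}$. With
$\theta$ central of degree two, define
\[
\Lambda=\Tri\oplus\Mat\theta\ \subseteq\ \Mat[\theta]/\theta^2,\qquad d=0,\qquad h=-\theta.
\]
The coefficients of $e_{00}$ and $e_{11}$ are strict maps $\ev_0,\ev_1:\Lambda\to\kk$. The element
$e_{10}+e_{01}\theta$ squares to $\theta$, so it is an MC element. The corresponding morphism
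$\kk\to\Lambda$ is a common section of $\ev_0$ and $\ev_1$. Our interval is the curved coalgebra
$\II=\Lambda^*$, with the injection $\kk\sqcup\kk\to\II$ dual to $(\ev_0,\ev_1)$.

\begin{lem}\label{interval}
Let $E$ be a curved algebra.
\begin{enumerate}
\item An MC element of $E\otimes\Lambda$ is a closed degree zero morphism $u:x\to y$ in
$\MCdg(E)$ together with a contraction of its cone. Its images under $\ev_0$ and $\ev_1$ are $x$
and $y$.
\item Both $\ev_0$ and $\ev_1$ induce quasi-equivalences $\MCdg(E\otimes\Lambda)\to\MCdg(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
An element of degree one has the form $X+H\theta$, where $X=xe_{00}+ye_{11}+ue_{10}$ and
$H\in(E\otimes\Mat)^{-1}$. We compute
\[
h^{X+H\theta}=h^xe_{00}+h^ye_{11}+(d_{y,x}u)e_{10}+(d_{X,X}H-1)\theta.
\]
When the first three terms vanish, $X$ is the cone of $u$ written as a twisted complex, and
${}^X(E\otimes\Mat)^X$ is its endomorphism complex. This proves (1).

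The functor induced by $\ev_0$ has a section, so it is surjective on objects and on
hom-complexes. Consider its kernel on the hom-complex from $X+H\theta$ to $X'+H'\theta$. The
subcomplex $E\otimes\Mat\theta$ is a shift of $\hom(\operatorname{cone}u,\operatorname{cone}u')$.
The quotient $Ee_{11}\oplus Ee_{10}$ is $\hom(\operatorname{cone}u,y')$. Both are acyclic, because
$\operatorname{cone}u$ is contractible. So $\ev_0$ induces a quasi-equivalence. By
two-out-of-three the same is true of the common section, and then of $\ev_1$.
\end{proof}

Say that $f,g:A\to A'$ in $\Alg$ are \emph{homotopic} if they are the two ends of a morphism
$A\to\Hom(\II,A')$. This relation is compatible with composition on both sides. Homotopy
equivalences are defined from it in the usual way.

\begin{cor}\label{homotopy}\hfill
\begin{enumerate}
\item Two morphisms $\Omega C\to A$ are homotopic if and only if they have the same class in
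$\MCmod(C,A)$.
\item If $p$ is a homotopy equivalence in $\Alg$, then $\MCdg(C,p)$ is a quasi-equivalence for
every $C$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{exp} we may apply Lemma \ref{interval} to $E=\Hom(C,A)$. Its first part gives (1). Its
second part, with two-out-of-three, shows that a morphism homotopic to an identity induces a
quasi-equivalence. Now (2) follows by two-out-of-six.
\end{proof}

\section{Maurer--Cartan equivalences}\label{s:equiv}

The main result of this section is that the counit is an MC equivalence. The other properties of
MC equivalences follow from it formally.

\begin{defi}
A morphism $p$ of $\Alg$ is an MC equivalence if $\MCmod(C,p)$ is bijective for all $C\in\Cog$. A
morphism $f$ of $\Cog$ is an MC equivalence if $\MCmod(f,A)$ is bijective for all $A\in\Alg$. We
write $\W$ for either class.
\end{defi}

Both classes satisfy two-out-of-three and are closed under retracts.

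\subsection{The counit}

\begin{theorem}\label{counit}
For all $A\in\Alg$ and $C\in\Cog$, the counit $\rho:\Omega\check BA\to A$ induces a
quasi-equivalence $\MCdg(C,\Omega\check BA)\to\MCdg(C,A)$.
\end{theorem}
\begin{proof}
If $A$ is $0$ or $\varnothing$ then $\rho$ is an isomorphism. For any other $A$, both dg
categories are empty when $C=*$. We exclude these cases, put $B=\check BA$ and $R=\Omega B$, and
twist $A$ so that $\rho$ is strict. Then $A$ is a curved $R$-bimodule and $\sigma=\rho\tau$. Every
element of $\MC(C,A)$ is pulled back from $\sigma$ along some morphism $C\to B$, so it is the
image of the pullback of $\tau$. Our functor is therefore surjective on objects.

Fix $x,y\in\MC(C,R)$ and consider the exact functor
\[
\Phi(M)={}^y\Hom(C,M)^x
\]
from curved $R$-bimodules to complexes. The map on hom-complexes from $x$ to $y$ is $\Phi(\rho)$,
and we must show that it is a quasi-isomorphism.

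Call a curved bimodule $N$ \emph{null} if it has a graded sub-bimodule $U$ for which $d$ induces a
bijection $U\to N/U$. In that case $\Phi(N)$ is acyclic. Indeed, the terms of its differential
involving $d_C$, $x$ or $y$ preserve $Y=\Hom(C,U)$, so the differential induces a bijection
$Y\to\Phi(N)/Y$. Hence $\Phi(N)=Y\oplus dY$, with $d$ injective on $Y$. By exactness, $\Phi$ sends
surjections with null kernel and injections with null cokernel to quasi-isomorphisms.

We now use twisted tensor products \cite[\S6.2]{Pos}. In a tensor product where curved
$R$-bimodules alternate with copies of $B$, we add to the usual differential one term for each
pair of adjacent factors:
\begin{align*}
(1\otimes m)(1\otimes\tau\otimes1)(\Delta\otimes1)&\quad\text{on }B\otimes M,\\
-(m\otimes1)(1\otimes\tau\otimes1)(1\otimes\Delta)&\quad\text{on }M\otimes B.
\end{align*}
By the MC equation for $\tau$, each term cancels the curvatures acting between its two factors.
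So a product that begins and ends with a bimodule is again a curved $R$-bimodule. Two kinds of
map will be needed.

(a) For any curved bimodule $M$, the map $\mu=m(1\otimes\epsilon\otimes1):R\otimes B\otimes M\to M$
is surjective. It commutes with $d$, since $\epsilon d=0$ and the two added terms cancel. Its
kernel $N$ contains $U=R\otimes\ker\epsilon\otimes M$, and $N/U=\ker(R\otimes M\to M)$. The
untwisted differential preserves $U$, and the added terms induce the first map of \eqref{free},
tensored over $R$ with $M$. So $U\to N/U$ is bijective and $N$ is null. Symmetrically,
$\mu':M\otimes B\otimes R\to M$ is a surjection with null kernel.

(b) Let $\delta:R\otimes B\otimes R\to R\otimes B\otimes A\otimes B\otimes R$ apply $\Delta$ and
insert $1\in A$ in the middle. This is an injection, and it commutes with $d$ by coassociativity.
Let $N$ be its cokernel, and let $U\subseteq N$ be the image of
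$R\otimes B\otimes\kk\otimes B\otimes R$. Then
\[
U=R\otimes\coker\Delta\otimes R,\qquad N/U=R\otimes B\otimes(A/\kk)\otimes B\otimes R.
\]
Only the two added terms adjacent to $A$ contribute to the map $U\to N/U$, and they induce the
second map of \eqref{cofree}. So $N$ is null.

Finally, consider the diagram
\[
\begin{tikzcd}
R\otimes B\otimes R\ar[r,"\delta"]\ar[d,"\mu"']&
R\otimes B\otimes(A\otimes B\otimes R)\ar[r,"\mu"]&
A\otimes B\otimes R\ar[d,"\mu'"]\\
R\ar[rr,"\rho"]&&A.
\end{tikzcd}
\]
Both composites send $r\otimes c\otimes r'$ to $\epsilon(c)\rho(rr')$. By (a) and (b), $\Phi$ sends
every arrow other than $\rho$ to a quasi-isomorphism. Hence $\Phi(\rho)$ is one too.
\end{proof}

\subsection{MC equivalences and dg categories}

\begin{prop}\label{equivs}\hfill
\begin{enumerate}
\item A morphism $f$ of $\Cog$ lies in $\W$ if and only if $\Omega f$ does.
\item A morphism $p$ of $\Alg$ lies in $\W$ if and only if $\MCdg(C,p)$ is a quasi-equivalence for
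every $C$.
\item The functors $\Hom$ and $\otimes$ preserve $\W$ in each variable.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal H$ be the category of cobar constructions $\Omega C$ and homotopy classes of
morphisms. By Corollary \ref{homotopy}(1), $\mathcal H(\Omega D,\Omega C)=\MCmod(D,\Omega C)$. The
Yoneda lemma shows that a morphism between cobar constructions lies in $\W$ exactly when it is
invertible in $\mathcal H$, that is, when it is a homotopy equivalence.

If $f\in\W$, then testing against the algebras $\Omega D$ shows that $\Omega f$ is invertible in
$\mathcal H$. Conversely, if $\Omega f$ is invertible in $\mathcal H$, it induces a bijection on
homotopy classes of morphisms to any $A$. This proves (1).

Let $p\in\W$. By Theorem \ref{counit} and two-out-of-three, $\Omega\check Bp\in\W$, so it is a
homotopy equivalence. Then $\MCdg(C,\Omega\check Bp)$ is a quasi-equivalence by Corollary
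\ref{homotopy}(2), and so is $\MCdg(C,p)$ by Theorem \ref{counit}. The converse in (2) is clear.
Claim (3) follows from \eqref{exp} and the definition of $\W$.
\end{proof}

By (2) and (3), a morphism $f$ of $\Cog$ lies in $\W$ if and only if every $\MCdg(f,A)$ is a
quasi-equivalence. In particular, Lemma \ref{interval}(2) shows that the end inclusions
$C\to C\otimes\II$ lie in $\W$.

\section{Lifting MC elements}\label{s:lift}

This section uses neither homotopies nor MC equivalences. We first lift isomorphisms of MC
elements along pronilpotent extensions, and then show that an injection of coalgebras is
conilpotent up to a direct summand.

\subsection{Pronilpotent extensions}

\begin{lem}\label{lift}
Let $L_1\supseteq L_2\supseteq\cdots$ be $d$-stable graded ideals in a curved algebra $E$. Suppose
that $L_1L_n+L_nL_1\subseteq L_{n+1}$ for all $n$, and that $E=\varprojlim E/L_n$. Then
$\MCdg(E)\to\MCdg(E/L_1)$ is a fibration.
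\end{lem}
\begin{proof}
The functor is surjective on hom-complexes. Let $x\in\MC(E)$ have image $\bar x$, and let
$\bar u:\bar x\to\bar y$ be a closed degree zero morphism of $\MCdg(E/L_1)$ that is invertible in
$H^0$. Each $N_n=L_n/L_{n+1}$ is a curved bimodule over $E/L_1$. Multiplication by $\bar u$, on
either side, is therefore a homotopy equivalence between the corresponding twists of $N_n$.

Choose lifts $y\in E^1$ and $u\in E^0$ of $\bar y$ and $\bar u$. The errors $\omega=h^y$ and
$\eta=d_{y,x}u$ lie in $L_1$, and by \eqref{bianchi} they satisfy
\[
d_{y,y}\omega=0,\qquad d_{y,x}\eta=\omega u.
\]
Suppose that both lie in $L_n$. Then $(\omega,\eta)$ defines a cocycle in the cone of
$(-)\bar u:{}^{\bar y}N_n^{\bar y}\to{}^{\bar y}N_n^{\bar x}$. This cone is acyclic, so there are
$v,w\in L_n$, of degrees one and zero, with
\[
\omega\equiv d_{y,y}v,\qquad\eta\equiv vu+d_{y,x}w\pmod{L_{n+1}}.
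\]
The errors of the new lifts $y-v$ and $u-w$ are $\omega-d_{y,y}v+v^2$ and
$\eta-vu-d_{y,x}w+vw$, which lie in $L_{n+1}$. These corrections converge to an MC element $y$ and
a closed morphism $u:x\to y$ lifting $\bar u$.

For any $z\in\MC(E)$, the map $u(-):{}^xE^z\to{}^yE^z$ is a quasi-isomorphism on $E/L_1$ and on
each $N_n$. By completeness it is a quasi-isomorphism. So $u$ is invertible in $H^0$, by the Yoneda
lemma.
\end{proof}

\subsection{The structure of an injection}

\begin{lem}\label{filtration}
Let $C$ be a curved subcoalgebra of $C'$. There are finite dimensional curved subcoalgebras
$D_\alpha\subseteq C'$, and curved subcoalgebras $C_1\subseteq C_2\subseteq\cdots$ with union $C'$,
such that $C_1=C\oplus\bigoplus_\alpha D_\alpha$ and
\[
\Delta C_{n+1}\subseteq(C_1\otimes C'+C'\otimes C_n)\cap(C_n\otimes C'+C'\otimes C_1).
\]
\end{lem}
\begin{proof}
By Zorn's lemma, choose a maximal family of nonzero finite dimensional curved subcoalgebras
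$D_\alpha$ for which the sum $C_1=C+\sum D_\alpha$ is direct. Let $C_n$ be the kernel of the
iterated comultiplication $C'\to(C'/C_1)^{\otimes n}$. The condition on $\Delta C_{n+1}$ holds by
coassociativity.

Let $X\subseteq C'$ be any finite dimensional curved subcoalgebra. Put $S=X^*$, and let
$\mathfrak a\subseteq S$ be the $d$-stable graded ideal annihilating $X\cap C_1$. Then $X\cap C_n$
is the annihilator of $\mathfrak a^n$. So the $C_n$ form a chain of curved subcoalgebras, and it
remains to show that $\mathfrak a$ is nilpotent.

In a finite dimensional graded algebra, the intersection of the maximal graded ideals is nilpotent
\cite[\S2.9]{NVO}. So if $\mathfrak a$ is not nilpotent, there is a maximal graded ideal
$\mathfrak m$ with $\mathfrak a+\mathfrak m=S$. Squaring gives $\mathfrak a+\mathfrak m^2=S$. By
the Leibniz rule,
\[
\mathfrak n=\{s\in\mathfrak m: ds\in\mathfrak m\}
\]
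is a proper graded ideal containing $\mathfrak m^2$. It is $d$-stable because $d^2=[h,-]$. Its
annihilator is thus a nonzero curved subcoalgebra of $X$. This subcoalgebra meets $C_1$ trivially,
since $\mathfrak a+\mathfrak n=S$, contradicting maximality.
\end{proof}

\section{Strong fibrations}\label{s:fib}

We now prove the pullback-power axiom, and characterise strong fibrations by lifting properties.

\begin{defi}
A morphism $p$ of $\Alg$ is a strong fibration if $\MCdg(C,p)$ is a fibration for all $C\in\Cog$.
\end{defi}

The condition for $C=*$ always holds. Every morphism with source $\varnothing$ or $0$, or with
target $0$, is a strong fibration. If $p$ is a strong fibration then so is $\Hom(D,p)$, by
\eqref{exp}.

For any curved algebra $A$, the element $e_{10}-he_{01}$ is an MC element of
$A\otimes\Mat=\Hom(\Mat^*,A)$; this observation is credited to Holstein in \cite{BL}. Looking at
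the endomorphisms of this element, we see that a strong fibration of curved algebras is surjective.

For $i:C\to C'$ in $\Cog$ and $p:A\to A'$ in $\Alg$, consider the natural morphism
\[
\langle i,p\rangle:\Hom(C',A)\longrightarrow\Hom(C,A)\times_{\Hom(C,A')}\Hom(C',A').
\]
By adjunction, $p\in\rlp(\Omega i)$ if and only if $\langle i,p\rangle$ is surjective on MC
elements. Note that $\langle0\to C,p\rangle=\Hom(C,p)$ and $\langle i,A\to0\rangle=\Hom(i,A)$.

\begin{theorem}\label{power}
Let $p:A\to A'$ be a surjection of curved algebras such that $\MCdg(D,p)$ is a fibration for every
finite dimensional curved coalgebra $D$. Then $\MCdg\langle i,p\rangle$ is a fibration for every
injection $i:C\to C'$. In particular, $p$ is a strong fibration.
\end{theorem}
\begin{proof}
If $C'=*$, the source of $\langle i,p\rangle$ is $\varnothing$ or $0$ and we are done. Otherwise,
twist $C$ and $A'$ so that $i$ and $p$ are strict, and apply Lemma \ref{filtration}. For a curved
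subcoalgebra $X\subseteq C'$ write $P(X)=\Hom(X,A)\times_{\Hom(X,A')}\Hom(C',A')$. Then
$\langle i,p\rangle$ is the composite
\[
\Hom(C',A)\longrightarrow P(C_1)\longrightarrow P(C).
\]

The map $\Hom(C',A)\to P(C_n)$ is a strict surjection with kernel $L_n=\Hom(C'/C_n,\ker p)$. The
condition on $\Delta C_{n+1}$ gives $L_1L_n+L_nL_1\subseteq L_{n+1}$, and $\Hom(C',A)$ is complete
with respect to the $L_n$ because $C'=\bigcup C_n$. So the first arrow induces a fibration, by
Lemma \ref{lift}.

Since $C_1=C\oplus\bigoplus D_\alpha$, the second arrow is a base change of
$\prod_\alpha\Hom(D_\alpha,p)$. It induces a fibration because $\MCdg$ preserves limits.
\end{proof}

\begin{cor}\label{SM7}
If $i$ is an injection and $p$ is a strong fibration, then $\langle i,p\rangle$ is a strong
fibration. If moreover $i$ or $p$ lies in $\W$, then $\langle i,p\rangle\in\W$ and
$p\in\rlp(\Omega i)$.
\end{cor}
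\begin{proof}
If $p$ has source $\varnothing$, then $\langle i,p\rangle$ has source $\varnothing$ or $0$ and is a
strong fibration. Otherwise, for each curved coalgebra $D$ apply Theorem \ref{power} to
$\Hom(D,p)$, and use $\Hom(D,\langle i,p\rangle)\cong\langle i,\Hom(D,p)\rangle$.

By Proposition \ref{equivs}(2), the strong fibrations in $\W$ are the morphisms that every
$\MCdg(D,-)$ sends to acyclic fibrations. They are therefore stable under base change. Let $P$ be
the target of $\langle i,p\rangle$. If $p\in\W$, then the base change $P\to\Hom(C',A')$ of
$\Hom(C,p)$ lies in $\W$, and so does $\Hom(C',p)$. If $i\in\W$, then $\Hom(i,A')$ is a strong
fibration in $\W$. Its base change $P\to\Hom(C,A)$ lies in $\W$, and so does $\Hom(i,A)$. In both
cases $\langle i,p\rangle\in\W$ by two-out-of-three. Then $\MCdg\langle i,p\rangle$ is an acyclic
fibration, and hence surjective on objects.
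\end{proof}

Put $\mathcal I=\Omega(\inj)$ and $\mathcal J=\Omega(\inj\cap\W)$.

\begin{prop}\label{generators}\hfill
\begin{enumerate}
\item $\rlp(\mathcal J)$ is the class of strong fibrations.
\item $\rlp(\mathcal I)$ is the class of strong fibrations that lie in $\W$.
\end{enumerate}
\end{prop}
\begin{proof}
In each case one inclusion is Corollary \ref{SM7}.

(1) Let $p:A\to A'$ lie in $\rlp(\mathcal J)$. We may assume $A\neq\varnothing$. For finite
dimensional $D$, the morphism $p$ lifts against $\Omega(D\to D\otimes\II)$. So by Lemma
\ref{interval}(1), every closed degree zero morphism $px\to y$ of $\MCdg(D,A')$ that is invertible
in $H^0$ lifts exactly to a morphism of the same kind with source $x$. By Theorem \ref{power}, it
remains to show that $p$ is surjective.

Let $a\in A'$ be homogeneous, and put $Q=\kk[t]/t^2$ with $|t|=-|a|$. Take $D=(\Mat\otimes Q)^*$
and $x=e_{10}-he_{01}$, and let $x'$ be the image of $x$ in $A'\otimes\Mat\otimes Q$. The element
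$u=1+at$ is invertible of degree zero. Setting $y=(ux'-du)u^{-1}$ gives $d_{y,x'}u=0$, so $y$ is an
MC element by \eqref{bianchi}. Hence $u$ lifts, and the coefficient of $e_{00}t$ in a lift is a
preimage of $a$.

(2) Let $p\in\rlp(\mathcal I)$. It is a strong fibration by (1), and by Lemma \ref{injections} it
lifts against $\Omega i$ for every injection $i$. Taking $i$ to be $0\to C$ shows that
$\MCmod(C,p)$ is surjective. Taking $i$ to be $C\sqcup C\to C\otimes\II$ shows that it is
injective, by Lemma \ref{interval}(1).
\end{proof}

\section{The MC model structures}\label{s:model}

It remains to feed the results above into the standard recognition theorems.

\subsection{Proof of the main result}

\begin{theorem}\label{algebras}
The category $\Alg$ has a right proper combinatorial model structure with weak equivalences $\W$,
generating cofibrations $\mathcal I$ and generating acyclic cofibrations $\mathcal J$. Its
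fibrations are the strong fibrations, and every object is fibrant.
\end{theorem}
\begin{proof}
The category is locally presentable, $\W$ satisfies two-out-of-three and is closed under retracts,
and $\mathcal J\subseteq\mathcal I$. Proposition \ref{generators} gives
$\rlp(\mathcal I)=\rlp(\mathcal J)\cap\W$. By Kan's recognition theorem
\cite[Theorem 2.1.19]{Hov}, it is then enough to show that any $j:A\to A'$ with the left lifting
property against strong fibrations lies in $\W$.

Lifting against $A\to0$ gives $r:A'\to A$ with $rj=\id$. The morphism $\Hom(\II,A')\to A'\times A'$
is a strong fibration by Corollary \ref{SM7}. The constant homotopy on $j$ is the top arrow of a
commutative square
\[
\begin{tikzcd}
A\ar[r]\ar[d,"j"']&\Hom(\II,A')\ar[d]\\
A'\ar[r,"{(jr,\,\id)}"']\ar[ur,dashed]&A'\times A',
\end{tikzcd}
\]
and a lift is a homotopy from $jr$ to $\id$. So $j\in\W$ by Corollary \ref{homotopy}(2). Every
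object is fibrant, which implies right properness.
\end{proof}

\begin{theorem}\label{coalgebras}
The category $\Cog$ has a left proper combinatorial model structure with weak equivalences $\W$ and
generating cofibrations $\inj$. Its cofibrations are the injections, and every object is cofibrant.
\end{theorem}
\begin{proof}
We apply Smith's theorem \cite[Theorem 1.7]{Bek}, \cite[Proposition 2.2]{Bar}. The category is
locally presentable, and $\W$ satisfies two-out-of-three and is closed under retracts. In view of
Lemma \ref{injections}, three hypotheses remain.
\begin{itemize}
\item \emph{$\W$ is accessible and accessibly embedded in the arrow category.} The weak equivalences
of a combinatorial model category have this property \cite[Proposition 2.5]{Bar}, and it passes to
preimages under accessible functors \cite[2.50]{AR}. Now use Theorem \ref{algebras} and
$\W=\Omega^{-1}(\W)$.
\item \emph{The injections in $\W$ are closed under pushouts and transfinite composition.} The
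functor $\Omega$ sends them to acyclic cofibrations, preserves colimits and reflects $\W$.
\item \emph{$\rlp(\inj)\subseteq\W$.} Let $q:X\to Y$ lift against all injections. Lifting against
$0\to Y$ gives a section $s$. Lifting against $X\sqcup X\to X\otimes\II$, over the constant homotopy
on $q$, gives a morphism $X\otimes\II\to X$ with ends $\id$ and $sq$. By Lemma \ref{interval}(1),
$\MCmod(s,A)$ is inverse to $\MCmod(q,A)$.
\end{itemize}
Every object is cofibrant, which implies left properness.
\end{proof}

\begin{theorem}\label{quillen}
The adjunction $\Omega\dashv\check B$ is a Quillen equivalence.
\end{theorem}
\begin{proof}
The functor $\Omega$ preserves cofibrations, since $\Omega(\inj)=\mathcal I$. It preserves and
reflects weak equivalences by Proposition \ref{equivs}(1). A left Quillen functor with these
properties is a Quillen equivalence as soon as the counit is a weak equivalence
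\cite[Corollary 1.3.16]{Hov}, and that is Theorem \ref{counit}.
\end{proof}

In particular every $\Omega C$ is cofibrant and every $\check BA$ is fibrant.

\subsection{Monoidal properties}

\begin{theorem}\label{monoidal}
$\Cog$ is a monoidal model category, and $\Alg$ is a $\Cog$-enriched model category.
\end{theorem}
\begin{proof}
The closed structure and the enrichment are provided by Lemma \ref{formal}(3), and the unit $\kk$
is cofibrant. Let $i:C\to C'$ and $j:D\to D'$ be injections. If $C'$ or $D'$ is $*$, their
pushout-product $i\mathbin\square j$ has target $*$ or is the identity of $0$. Otherwise, after
twisting, it is the inclusion $C\otimes D'+C'\otimes D\subseteq C'\otimes D'$. In each case it is an
injection.

Suppose that $i\in\W$. Then $i\otimes D$ and $i\otimes D'$ are acyclic cofibrations by Proposition
\ref{equivs}(3). The second is a pushout of the first followed by $i\mathbin\square j$, so
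$i\mathbin\square j\in\W$. This proves the pushout-product axiom. The axiom for the enrichment, in
its pullback-power form \cite[Lemma 4.2.2]{Hov}, is Corollary \ref{SM7}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The adjoined objects}\label{adjoined}
Testing against $*$ excludes from $\W$ the morphisms $A\to0$ with $A\neq0$. Testing against
$\varnothing$ excludes the morphisms $0\to C$ with $C\neq0$. These tests have no other effect on
morphisms of curved (co)algebras.

They are not redundant, however, contrary to what \cite[Remark 10.2]{BL} suggests. Let
$K=\kk[t]/t^2$ with $|t|=-1$ and $dt=1$. For any curved algebra $E$, the element $-ht$ lies in
$\MC(E\otimes K)$, and multiplication by $t$ contracts every hom-complex of $\MCdg(E\otimes K)$. So
$K\to0$ and $0\to K^*$ pass all the other tests.

Both exclusions are forced by the statement of Theorem \ref{main}. A weak equivalence $A\to0$ is an
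acyclic fibration onto the cofibrant object $\Omega{*}=0$, so it has a section and $A=0$. A weak
equivalence $0\to C$ gives an acyclic cofibration $\varnothing\to\Omega C$, which lifts against the
strong fibration $\varnothing\to0$, so $C=0$.

One may nevertheless prefer to generate the cofibrations without $0\to*$, as is done in
\cite[\S12]{BL}. Put $\inj'=\inj\setminus\{0\to*\}$, and let $\W'$ be the class of morphisms $p$ of
$\Alg$ such that $\MCmod(C,p)$ is bijective for all $C\neq*$.

\begin{prop}\label{variant}
There are combinatorial model structures on $\Alg$ and $\Cog$ with weak equivalences $\W'$ and
$\Omega^{-1}(\W')$, with generating cofibrations $\Omega(\inj')$ and $\inj'$, and with the same
fibrations as before. Theorems \ref{quillen} and \ref{monoidal} hold for them.
\end{prop}
\begin{proof}
Every new weak equivalence has target $0$ in $\Alg$, or $*$ in $\Cog$. The cofibrations of $\Cog$
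are now $\id_*$ and the injections of curved coalgebras, so its acyclic cofibrations are unchanged.
The proofs of Proposition \ref{generators} and Theorems \ref{algebras}--\ref{quillen} apply once two
points are checked.

First, let $A\to0$ lie in $\W'$, and let $i:C\to C'$ be an injection with $C'\neq*$. The projection
$A\times\Omega C'\to\Omega C'$ is a strong fibration in $\W'$ with nonzero target, so it lies in
$\W$. Lifting $\Omega i$ against it extends any morphism $\Omega C\to A$ to $\Omega C'$.

Second, let $X\to*$ lie in $\rlp(\inj')$. Then $X$ is fibrant in the structure of Theorem
\ref{coalgebras}, so Theorem \ref{quillen} identifies $\MCmod(C,\Omega X)$ with the set of homotopy
classes of morphisms $C\to X$. For $C\neq*$ this set is a point, by lifting against $0\to C$ and
$C\sqcup C\to C\otimes\II$. Hence $\Omega X\to0$ lies in $\W'$.

The new cofibrations are closed under pushout-products, which gives the monoidal axiom. For the
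enrichment, the only new case is that of an acyclic fibration $p\in\W'$. Here
$\langle i,p\rangle$ lifts against $\Omega j$ for all $j\in\inj'$, because $p$ lifts against
$\Omega(j\mathbin\square i)$.
\end{proof}

\begin{rem}
In Proposition \ref{variant} the object $*$ is not cofibrant, and $\Cog$ is not left proper. Indeed,
$\check BK\to*$ is a weak equivalence, but its pushout $\check BK\sqcup\kk\to*$ is not. To see
this, use the morphism $(f,e_{10}):K\to\Mat$ with $f(t)=e_{01}$. Together with $0\in\MC(\Mat)$ it
defines a morphism $\Omega\check BK\sqcup\kk\to\Mat$. The image of this morphism on MC elements
contains $e_{10}$ and $0$, which are not isomorphic in $H^0\MCdg(\Mat)$.
\end{rem}

\end{document}
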